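# Complete reducibility and finiteness for embeddings of affine vertex algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adamović and Perše gave a numerical criterion for a reductive subalgebra $\mathfrak k\subset\mathfrak g$ to embed conformally in $L_k(\mathfrak g)$. We prove that if every simple ideal of $\mathfrak k$ lies above its critical level, their condition alone implies that the affine subalgebra is simple and that every grading-restricted $L_k(\mathfrak g)$-module is completely reducible over it. We also determine all Lie subalgebras $\mathfrak k$ and all noncritical levels for which $L_k(\mathfrak g)$ is finitely generated over $\widehat{\mathfrak k}$. Below the critical level we give a general obstruction to complete reducibility.

## 1. Introduction

Let $\mathfrak g$ be a simple complex Lie algebra, with long roots of square length 2. Let $k\ne0,-h^\vee$, and let $V=L_k(\mathfrak g)$ be the simple quotient of the universal affine vertex algebra $V^k(\mathfrak g)$. For a subalgebra $\mathfrak k\subset\mathfrak g$, let $\widehat{\mathfrak k}\subset\widehat{\mathfrak g}$ be its affinization and $U\subset V$ the vertex subalgebra it generates.

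We call $\mathfrak k$ *reductive* if it acts completely reducibly on $\mathfrak g$ and the invariant form is nondegenerate on it. In that case write
$$\mathfrak k=\mathfrak z\oplus\mathfrak k_1\oplus\dots\oplus\mathfrak k_r,\qquad \mathfrak p=\mathfrak k^\perp,$$
with $\mathfrak z$ central and $\mathfrak k_j$ simple. Let $k_j$ be the induced level of $\mathfrak k_j$, and put $\kappa_j=k_j+h_j^\vee$. If all $\kappa_j\neq0$, define for a highest weight $\mu=(\mu_0,\dots,\mu_r)$
$$h_\mu=\frac{(\mu_0,\mu_0)}{2k}+\sum_{j=1}^r\frac{(\mu_j,\mu_j+2\rho_j)_j}{2\kappa_j}.$$
The embedding is *conformal* if all $\kappa_j\ne0$ and the Sugawara vectors of $U$ and $V$ agree. We call it *positive* if $\kappa_1,\dots,\kappa_r$ are positive real numbers. The level $k$ itself may be negative.

### Known results

The main theorem of Adamović and Perše [AP] says that the embedding is conformal if and only if
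$$h_\mu=1\quad\text{for every highest weight $\mu$ of }\mathfrak p.\tag{AP}$$
To obtain simplicity of $U$ and complete reducibility of $V$, they also assume that $\mathfrak k$ is simple, that it is the fixed algebra of an automorphism, and that certain fusion channels are absent.

Adamović, Kac, Möseneder Frajria, Papi and Perše classified the conformal embeddings of maximal reductive subalgebras [AKMPP1, AKMPP2]. They decided finiteness of the decomposition for maximal semisimple subalgebras of equal rank. They extended the fusion criterion to maximal subalgebras with a center, and found examples where complete reducibility fails.

Semisimplicity of the category of grading-restricted modules of a simple affine vertex algebra is known at admissible levels [Ar] and at various special non-admissible levels [AKMPP3, ALY]. It is conjectured for all collapsing levels in [A+, Conjecture 1].

### New results

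A module is *grading-restricted* if it is a direct sum of finite-dimensional generalized $L_0$-eigenspaces, with weights bounded below in each coset of $\mathbb Z$.

**Theorem A.** *Let $\mathfrak k\subset\mathfrak g$ be any reductive subalgebra that is positive and satisfies* (AP)*. Then $U$ is simple. Moreover $V$, and every grading-restricted $V$-module, is a direct sum of irreducible highest weight $\widehat{\mathfrak k}$-modules.*

There is no hypothesis on fusion rules, automorphisms, maximality or admissibility. For example, the theorem applies to $\mathfrak{so}_7\oplus\mathbb C\subset F_4$ at $k=-5/2$ and to $\mathfrak{so}_8\oplus\mathbb C^2\subset E_6$ at $k=-3$. It also applies to the series $\mathfrak{so}_m\oplus\mathfrak{so}_2\subset\mathfrak{so}_{m+2}$, where the fusion hypothesis of [AKMPP1] fails. We compute that branching rule in Proposition 5.

The next theorem does not assume that $\mathfrak k$ is reductive or conformal.

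**Theorem B.** *For any proper Lie subalgebra $\mathfrak k\subset\mathfrak g$ and any $k\neq0,-h^\vee$, the following are equivalent.*

- (a) *$V$ is a finitely generated $\widehat{\mathfrak k}$-module.*
- (b) *$V$ is a finite direct sum of irreducible $\widehat{\mathfrak k}$-modules.*
- (c) *$\mathfrak k$ is semisimple, positive, and satisfies* (AP)*.*
- (d) *Either $k=1$ and $\mathfrak k$ is a semisimple conformal subalgebra (the classical case), or $(\mathfrak g,\mathfrak k,k)$ appears in the following table, up to an automorphism of $\mathfrak g$.*

| | $\mathfrak g$ | $\mathfrak k$ | $\mathfrak p$ | $k$ |
|---|---|---|---|---|
| 1 | $\mathfrak{sl}_{2n}$, $n\ge2$ | $\mathfrak{sp}_{2n}$ | $\Lambda^2_0\mathbb C^{2n}$ | $-1$ |
| 2 | $\mathfrak{so}_n$, $n\ge7$ | $\mathfrak{so}_{n-1}$ | $\mathbb C^{n-1}$ | $2-n/2$ |
| 3 | $E_6$ | $F_4$ | $26$ | $-3$ |
| 4 | $G_2$ | $A_2$ | $3\oplus\bar3$ | $-5/3$ |
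| 5 | $B_3$ | $G_2$ | $7$ | $-2$ |
| 6 | $D_4$ | $G_2$ | $7\oplus7$ | $-2$ |
| 7 | $F_4$ | $B_4$ | $16$ | $-5/2$ |
| 8 | $F_4$ | $D_4$ | $8_v\oplus8_s\oplus8_c$ | $-5/2$ |
| 9 | $\mathfrak{sp}_{2n}$ | $\bigoplus_{i=1}^r\mathfrak{sp}_{2n_i}$, $\sum n_i=n$, $r\ge2$ | $\bigoplus_{i<j}\mathbb C^{2n_i}\otimes\mathbb C^{2n_j}$ | $-1/2$ |

These examples are known, or are composites of known ones. What is new is the equivalence and the completeness of the list.

Positivity cannot be dropped from Theorem A. Let $\mathbb O\subset\mathfrak g$ be the orbit of long root vectors.

**Theorem C.** *Let $\mathfrak a\subset\mathfrak g$ be a simple subalgebra whose shifted level $\kappa$ is negative and rational. Let $e\in\mathbb O\cap\mathfrak a^\perp$ be an $\mathfrak a$-highest weight vector of weight $\mu$. Suppose that $(\mu,\alpha)/\kappa\notin\mathbb Z$ for some simple root $\alpha$ of $\mathfrak a$, using the normalized form of $\mathfrak a$. Then $V$ is not completely reducible over $\widehat{\mathfrak a}$, nor over $\widehat{\mathfrak k}$ for any reductive $\mathfrak k$ having $\mathfrak a$ as an ideal.*

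Some non-positive conformal embeddings are completely reducible [AKMPP2], and we do not classify those.

The proof of Theorem A uses the following result.

**Theorem D.** *Let $\mathfrak a$ be simple and $\ell+h^\vee_{\mathfrak a}>0$. Every grading-restricted $L_\ell(\mathfrak a)$-module is completely reducible.*

This gives the semisimplicity predicted in [A+, Conjecture 1] for Lie algebras above the critical level. Its proof rests on theorems of Huang [H] and Etingof–Penneys [EP]. Combining [EP] with a projective unit object is a known argument, used for example in [DJX]. See also McRae's general rigidity results [M].

## 2. Preliminaries

Write $x(n)=x\otimes t^n$, $\mathfrak k_{>0}=t\mathfrak k[t]$ and $\mathfrak k_{<0}=t^{-1}\mathfrak k[t^{-1}]$. Enveloping algebras are denoted by $\mathcal U$. For subspaces $A,B\subset V$ put
$$A\cdot B=\operatorname{span}\{a_{(n)}b: a\in A,\ b\in B,\ n\in\mathbb Z\}.$$
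This product is associative, and it is commutative on $L_{-1}$-stable subspaces. We use two standard facts.

- **(S)** If a simple vertex operator algebra is graded by an abelian group, its degree-zero part is simple, and each nonzero component is irreducible over that part. This follows from $V=V\cdot v$ for $v\ne0$; see [DM].
- **(GK)** For $\mathfrak a$ simple with lacing number $r^\vee$, the algebra $V^\ell(\mathfrak a)$ is non-simple exactly when $r^\vee(\ell+h_{\mathfrak a}^\vee)\in\mathbb Q_{\ge0}\setminus\{1,\frac12,\frac13,\dots\}$ [GK].

**Lemma 1.** *A proper reductive subalgebra $\mathfrak k$ is conformal if and only if $V^{\mathfrak k[t]}=\mathbb C\mathbf 1$.*

*Proof.* In a conformal embedding, $\mathfrak k[t]$-invariants have weight zero.

Conversely, assume $V^{\mathfrak k[t]}=\mathbb C\mathbf 1$. If $\kappa_j=0$, the unnormalized Sugawara vector of $\mathfrak k_j$ is $\mathfrak k[t]$-invariant, so it vanishes in $V$. Its weight-preserving mode acts on $\mathfrak p\subset V_1$ as the Casimir operator of $\mathfrak k_j$. Hence $[\mathfrak k_j,\mathfrak p]=0$ and $\mathfrak k_j$ is an ideal of $\mathfrak g$, a contradiction. So all $\kappa_j\neq0$. The difference of the two Sugawara vectors is $\mathfrak k[t]$-invariant, hence zero. ∎

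The next lemma extends an observation about root vectors in [AKMPP1, §4].

**Lemma 2.** *Let $k\notin\mathbb Z_{\ge0}$ and $e\in\mathbb O$. The vectors $v_n=e(-1)^n\mathbf 1$ are nonzero in $V$, and $x(m)v_n=0$ whenever $(x,e)=0$ and $m\ge1$.*

*Proof.* For an $\mathfrak{sl}_2$-triple $(e,h,f)$ we have $f(1)v_n=n(k-n+1)v_{n-1}$, so $v_n\ne0$.

A long root vector satisfies $[[x,e],e]=-2(x,e)e$. If $(x,e)=0$, it follows that $[x(m),e(-1)]=[x,e](m-1)$ commutes with $e(-1)$. This operator also kills $\mathbf 1$. ∎

We need the fusion argument of [AP], refined by a parity condition. In a conformal embedding, every $\widehat{\mathfrak k}$-submodule of $V$ is graded and $L_{-1}$-stable.

**Lemma 3.** *Let $\mathfrak k$ be conformal. Let $E,F\subset V$ be $\mathfrak k$-submodules killed by $\mathfrak k_{>0}$, each of a single conformal weight. Put $A=U\cdot E$ and $B=U\cdot F$. Let $M\subset V$ be a $\widehat{\mathfrak k}$-submodule such that $Q=(A\cdot B+M)/M$ is nonzero, and let $d$ be the lowest weight of $Q$.*

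*Then $Q_d$ is a quotient of $E\otimes F$, and each of its highest weights $\nu$ satisfies $h_\nu=d$. If $E=F$, then $Q_d$ is a quotient of $S^2E$ when $d$ is even, and of $\Lambda^2E$ when $d$ is odd.*

*Proof.* For $x\in\mathfrak k$ and $a\in E$ we have $[x(m),a_{(n)}]=(xa)_{(m+n)}$. Thus $E\cdot F$ is $\mathfrak k[t]$-stable, and $A\cdot B=\mathcal U(\mathfrak k_{<0})(E\cdot F)$. So $Q_d$ is spanned by the classes of $a_{(n)}b$, with $a\in E$, $b\in F$ and a single $n$. Since $\mathfrak k_{>0}$ kills $Q_d$, the Sugawara formula gives $h_\nu=d$.

If $E=F$, then $n+1\equiv d\pmod 2$. Skew-symmetry gives $a_{(n)}b=(-1)^{d}b_{(n)}a$ in $Q$, because the remaining terms are derivatives of vectors of lower weight. ∎

## 3. Proof of Theorem D

Put $L=L_\ell(\mathfrak a)$ and $\kappa=\ell+h_{\mathfrak a}^\vee>0$. Let $\mathcal C$ be the category of finitely generated grading-restricted $L$-modules. It suffices to show that its objects are completely reducible.

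Write $\overline M=M/\mathfrak a_{<0}M$. Since $C_1(M)=\mathfrak a_{<0}M$, the objects of $\mathcal C$ are exactly the $C_1$-cofinite grading-restricted modules. The category is closed under finite direct sums and quotients, and its morphism spaces are finite-dimensional. We use the following two theorems.

- **[H]** The $C_1$-cofinite grading-restricted generalized modules of a vertex operator algebra form a braided monoidal category under the $P(1)$-tensor product $\boxtimes$. The unit is the algebra itself.
- **[EP, Theorem 1.1]** Consider an additive, idempotent complete, linear braided category with finite-dimensional morphism spaces and $\operatorname{End}(\mathbb 1)=\mathbb C$. An indecomposable object $X$ is rigid if $\mathbb 1$ is a direct summand of some $Y\otimes X$ and $\dim\operatorname{End}(X^{\otimes n})<n!$ for some $n$.

Let $I$ denote the universal intertwining map from $M\otimes N$ to the completion of $M\boxtimes N$. By universality, the homogeneous components of its values span $M\boxtimes N$. In particular, $\boxtimes$ preserves surjections.

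**Step 1: $L$ is projective.** On a subspace killed by $\mathfrak a_{>0}$, the operator $L_0$ is the Casimir operator divided by $2\kappa$. Hence all weights of an object $M$ are nonnegative real numbers, and its generalized weight-zero space $M_{[0]}$ is killed by $\mathfrak a[t]$. Each $v\in M_{[0]}$ therefore defines a homomorphism $L\to M$, $u\mapsto u_{(-1)}v$. So $\operatorname{Hom}(L,M)=M_{[0]}$, and this functor preserves surjections.

**Step 2: $\overline{M\boxtimes N}$ is isomorphic to a quotient of the $\mathfrak a$-module $\overline M\otimes\overline N$.** This is an equivariant form of the Nahm–Miyamoto estimate. For $\phi\in(\overline{M\boxtimes N})^*$, put $B_\phi(u,v)=\phi(I(u\otimes v))$. The map $\phi\mapsto B_\phi$ is $\mathfrak a$-equivariant. Its kernel is $L_0$-stable, hence graded, hence zero.

Apply the Jacobi identity for $I$ to $x\otimes(t-1)^{-j}$ and $x\otimes t^{-j}$, with $j\ge1$. The contribution at infinity lies in the image of $\mathfrak a_{<0}$, so $\phi$ kills it. Thus $B_\phi(x(-j)u,v)$ is a linear combination of the $B_\phi(u,x(i)v)$ with $i\ge0$, and the same holds with the two arguments exchanged.

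Choose graded $\mathfrak a$-stable complements to $\mathfrak a_{<0}M$ and $\mathfrak a_{<0}N$. By induction on total weight, $B_\phi$ is determined by its restriction to these complements. So $(\overline{M\boxtimes N})^*$ embeds in $(\overline M\otimes\overline N)^*$.

**Step 3: moderate growth.** Let $X$ be irreducible, $d=\dim\overline X$ and $Q=X^{\boxtimes n}$. By Step 2, $\overline Q$ is a quotient of $\overline X^{\otimes n}$. On $\overline Q$, the operator $L_0$ is again the Casimir operator divided by $2\kappa$. Its eigenvalues are therefore at most $c_1n^2$, with $c_1$ independent of $n$.

Consequently $Q=\mathcal U(\mathfrak a_{<0})E$ for a graded subspace $E$ of dimension at most $d^n$ with weights in $[0,c_1n^2]$. The standard bound on colored partitions shows that the part of $\mathcal U(\mathfrak a_{<0})$ of degree at most $c_1n^2$ has dimension at most $e^{c_2n}$. An endomorphism of $Q$ preserves weights and is determined by its restriction to $E$. Hence
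$$\dim\operatorname{End}(X^{\boxtimes n})\le d^{2n}e^{c_2n}<n!\qquad\text{for large }n.$$

**Step 4: conclusion.** The contragredient $X'$ is irreducible and belongs to $\mathcal C$. Since $L\cong L'$, the module structure of $X$ gives a nonzero map $X'\boxtimes X\to L$. This map is surjective because $L$ is simple, and it splits by Step 1. By Step 3 and [EP], $X$ has a dual $X^*$.

The functor
$$\operatorname{Hom}(X,-)\cong\operatorname{Hom}(L,-\boxtimes X^*)$$
preserves surjections, so every irreducible object is projective. Every nonzero $M\in\mathcal C$ has an irreducible quotient, which therefore splits off. Induction on $\dim\overline M$ finishes the proof. ∎

## 4. The classification

We use the following classification, due to Brylinski and Kostant [BK] and completed by Panyushev [P, Table 1].

> Up to automorphism, the proper semisimple subalgebras $\mathfrak k\subset\mathfrak g$ with $\mathbb O\cap\mathfrak k^\perp=\emptyset$ are the pairs in the table of Theorem B, together with $\mathfrak{spin}_7\subset\mathfrak{so}_8\subset\mathfrak{so}_9$.

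**Proposition 4.** *In Theorem B, each of* (a) *and* (c) *implies* (d)*, and* (d) *implies* (c)*.*

*Proof.* **Consequences of (a).** If (a) holds, then $V=\mathcal U(\mathfrak k_{<0})V_{\le N}$ for some $N$. So $V/\mathfrak k_{<0}V$ is finite-dimensional. The nondegenerate invariant form on $V$, for which $x(n)$ has adjoint $-x(-n)$, then gives
$$\dim V^{\mathfrak k_{>0}}<\infty.\tag{1}$$

We claim that $\mathfrak k$ lies in no proper parabolic subalgebra $\mathfrak q$. If $k\notin\mathbb Z_{>0}$, then (1) and Lemma 2 give $\mathbb O\cap\mathfrak k^\perp=\emptyset$. This proves the claim, since $\mathfrak q^\perp$ contains a highest root vector.

If $k\in\mathbb Z_{>0}$, write $\mathfrak q=\mathfrak h\oplus\bigoplus_{\alpha(\beta)\ge0}\mathfrak g_\alpha$, with $\beta\ne0$ in the coroot lattice. Consider the extremal vectors of $V$ of weights $t_{n\beta}(k\Lambda_0)$, $n\ge0$, whose finite parts are $kn\beta$. These weights pair nonnegatively with all real roots of $\mathfrak q_{>0}$, so the corresponding root vectors kill the extremal vectors. So does $\mathfrak h_{>0}$. If $\mathfrak k\subset\mathfrak q$, this contradicts (1).

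A subalgebra contained in no proper parabolic is semisimple. Indeed, its algebraic hull has no unipotent radical by the Borel–Tits theorem, and it has no central torus. The hull is thus semisimple, and it has the same derived algebra as $\mathfrak k$.

By (1), the graded $L_{-1}$-stable space $V^{\mathfrak k[t]}$ is finite-dimensional. Since $L_{-1}$ is injective in positive weights, this space is $\mathbb C\mathbf 1$. By Lemma 1, $\mathfrak k$ is conformal.

**Consequences of (c).** Assume (c) and $k\notin\mathbb Z_{>0}$. We again claim that $\mathbb O\cap\mathfrak p=\emptyset$. Otherwise, apply Borel's fixed point theorem to the projective variety $\mathbb P(\mathbb O)\cap\mathbb P(\mathfrak p)$. It gives a $\mathfrak k$-highest weight vector $e\in\mathbb O\cap\mathfrak p$, of some weight $\mu$.

Lemma 2 gives $h_{n\mu}=n$ for all $n$. Comparing coefficients of $n^2$, we get $\sum_j(\mu_j,\mu_j)_j/\kappa_j=0$. Positivity forces $\mu=0$, contradicting $h_\mu=1$.

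**The levels.** Under either (a) or (c), the subalgebra $\mathfrak k$ is semisimple and conformal. If $k\in\mathbb Z_{>0}$, then $k=1$, because the maximal ideal of $V^k(\mathfrak g)$ begins in weight $k+1$ and contains the nonzero difference of the Sugawara vectors. Otherwise, the pair is on Panyushev's list, and we solve (AP).

For $\mathfrak{spin}_7\subset\mathfrak{so}_9$, we have $\mathfrak p=7\oplus8$, with Casimir eigenvalues $6$ and $21/4$. These differ, so (AP) has no solution.

In rows 1–8 the Dynkin index is 1, and (AP) reads $k+h^\vee_{\mathfrak k}=\frac12(\mu,\mu+2\rho)$. This gives the stated level and shows positivity.

In row 9, we have $\kappa_i=k+n_i+1$, and (AP) is equivalent to
$$\left(k+\tfrac12\right)\left(\kappa_i^{-1}+\kappa_j^{-1}\right)=0\qquad(i\ne j).$$
So either $k=-1/2$, which is positive in our sense, or $r=2$ and $\kappa_1=-\kappa_2$. The second case has $k=-1-n/2$ and violates (c). It also violates (1), because $V$ then has infinitely many independent $\widehat{\mathfrak k}$-singular vectors [AKMPP1, §4.1].

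This proves (d). The same computations prove (d)⇒(c). ∎

## 5. The series $\mathfrak{so}_m\oplus\mathfrak{so}_2\subset\mathfrak{so}_{m+2}$

First consider any grading $\mathfrak g=\mathfrak p_-\oplus\mathfrak k\oplus\mathfrak p_+$ in degrees $-1,0,1$, with $\mathfrak k$ conformal. It induces a charge grading $V=\bigoplus_{q\in\mathbb Z}V^{(q)}$. Put $A_\pm=U\cdot\mathfrak p_\pm$. Associativity and commutativity of the product give
$$V^{(0)}=U+\sum_{n\ge1}(A_+\cdot A_-)^n.\tag{2}$$

Label tensor representations of $\mathfrak{so}_m$ by partitions, as for $O(m)$. Let $L(\lambda)$ be the irreducible affine module with top $\lambda$. Let $\pi_q$ be the Fock module of charge $q$.

**Proposition 5.** *Let $m\ge5$, $m\ne6$, and $k=1-m/2$. As a module over the affinization of $\mathfrak{so}_m\oplus\mathfrak{so}_2$,*
$$L_k(\mathfrak{so}_{m+2})=\big(L(0)\oplus L(1,1)\big)\otimes\pi_0\ \oplus\ \bigoplus_{q\ne0}L(|q|)\otimes\pi_q .$$
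*In particular, $U$ is simple.*

*Proof.* Here $\mathfrak p_\pm\cong\mathbb C^m$. For a partition $\lambda$ and charge $q$,
$$h_{\lambda,q}=\frac{\sum_i\lambda_i(\lambda_i+m-2i)-q^2}{m-2}.\tag{3}$$
Thus (AP) holds. Put $\delta=4/(m-2)$, which is not an integer. In charge zero, the values we need are:

| $\lambda$ | $0$ | $(1,1)$ | $(2)$ | $(2,2)$ | $(1^4)$ | $(2,1,1)$ |
|---|---|---|---|---|---|---|
| $h_{\lambda,0}$ | $0$ | $2$ | $2+\delta$ | $4+\delta$ | $4-2\delta$ | $4$ |

Write $V^{(0)}=C\otimes\pi_0$ and $U=U'\otimes\pi_0$, where $C$ is the Heisenberg commutant. By (S), $C$ is simple. A reflection in $O(2)$ induces an involution $\sigma$ of $V$. It preserves $C$, fixes $U'$ pointwise, and exchanges $\mathfrak p_+$ with $\mathfrak p_-$.

**Weight two.** The algebras $V^{(0)}$ and $U$ agree in weights at most 1. The space $V_2^{(0)}/U_2\cong C_2/U'_2$ is a quotient of
$$\mathfrak p_+\otimes\mathfrak p_-=0\oplus(1,1)\oplus(2).$$
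By the table, only $(1,1)$ can survive.

It does survive. The Casimir operator of $\mathfrak g$ acts by $4(k+h^\vee)=2(m+2)$ on the weight-two part of the maximal ideal of $V^k(\mathfrak g)$. For $m\ne6$, the only constituent of $V^k(\mathfrak g)_2=\mathfrak g\oplus S^2\mathfrak g$ with this eigenvalue is $S_0^2\mathbb C^{m+2}$. That constituent contains no copy of $\Lambda^2\mathbb C^m$.

The involution $\sigma$ exchanges the two tensor factors modulo $U$, so it acts by $-1$ on $(1,1)$. Hence
$$C_2=U_2'\oplus E,$$
where $E\cong(1,1)$ is the $\sigma$-odd part. Since $C$ has no odd vectors of lower weight, $\mathfrak k_{>0}$ kills $E$. Put $D=U\cdot E$.

**Charge zero.** Apply Lemma 3 to $\mathfrak p_+$ and $\mathfrak p_-$, with $M=U+D$. A nonzero quotient would have integral lowest weight $d\ge3$ in $\{0,2,2+\delta\}$, which is impossible. Thus $A_+\cdot A_-\subset U+D$.

Next apply Lemma 3 to two copies of $E$, with $M=U$. We have
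$$S^2E=0\oplus(2)\oplus(2,2)\oplus(1^4),\qquad \Lambda^2E=(1,1)\oplus(2,1,1).$$
No constituent of $S^2E$ has $h$ a positive even integer, and no constituent of $\Lambda^2E$ has $h$ odd. Hence $D\cdot D\subset U$.

By (2), $V^{(0)}=U+D$. So $C=U'\oplus U'\cdot E$ is the eigenspace decomposition for $\sigma$. By (S), $U'$ is simple and $U'\cdot E=L(1,1)$.

**Nonzero charge.** Using $\sigma$, we may assume $q>0$. The lowest weight space $F=V_q^{(q)}$ is a quotient of $S^q\mathbb C^m$, and it is nonzero by Lemma 2. By (3), $F\cong(q)$. Put $M=U\cdot F$. By (S), $V^{(q)}=M+D\cdot M$.

Suppose $V^{(q)}\ne M$. Then $M\cap D\cdot M$ is a proper $V^{(0)}$-submodule, so it is zero. Thus $D\cdot M$ has lowest weight $d>q$. The constituents of $E\otimes F$ are among $(q+1,1)$, $(q,1,1)$, $(q)$ and $(q-1,1)$. Lemma 3 and (3) give
$$d-q\in\left\{2+\tfrac{2q}{m-2},\ \ 2-\delta,\ \ 0,\ \ -\tfrac{2q}{m-2}\right\}.$$
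Therefore $d>q+2$. It follows that the nonnegative modes of $E$, and hence of the vertex subalgebra generated by $E$, kill $F$.

The pairing $a_{(3)}b$ on $E$ is nondegenerate, since it is the restriction of the $\sigma$-invariant form of $C$. For $x\in\mathfrak{so}_m$ we have $x(1)a_{(2)}b=(xa)_{(3)}b$. So some $a_{(2)}b$ is a nonzero element of $C_1=\mathfrak{so}_m$. Its zero mode cannot kill the faithful module $F$, a contradiction.

Hence $V^{(q)}=M$ is a highest weight module. It is irreducible by Theorem D. ∎

## 6. Proofs of Theorems A and B

### Reduction to maximal subalgebras

We prove, by induction on $\dim\mathfrak g$, that in a positive conformal embedding each $\mathfrak k_j$ generates a simple vertex subalgebra of $V$. This implies that $U$ is simple, since it is then a nonzero quotient of a tensor product of simple vertex operator algebras.

The claim is clear if $\mathfrak k=\mathfrak g$, and it follows from integrability if $k\in\mathbb Z_{>0}$. Otherwise choose a maximal proper reductive subalgebra
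$$\mathfrak m=\mathfrak z(\mathfrak m)\oplus\bigoplus_i\mathfrak m_i\ \supset\ \mathfrak k,$$
with simple ideals $\mathfrak m_i$ at levels $\ell_i$. By Lemma 1, $\mathfrak m$ is conformal.

The number $h_\mu$ equals $1$ on $\mathfrak p$, equals $0$ on $\mathfrak z$, and equals $h_j^\vee/\kappa_j\ne1$ on $\mathfrak k_j$. Hence $\operatorname{Hom}_{\mathfrak k}(\mathfrak k,\mathfrak p)=0$. The projections of $\mathfrak m$ onto its ideals are $\mathfrak k$-equivariant, so they preserve $\mathfrak k$. Thus $\mathfrak k$ is the direct sum of its intersections with those ideals.

The orthogonal complement of $\mathfrak k\cap\mathfrak m_i$ in $\mathfrak m_i$ lies in $\mathfrak p$, and the other summands of $\mathfrak k$ act trivially on it. So $\mathfrak k\cap\mathfrak m_i\subset\mathfrak m_i$ is positive and satisfies (AP) at level $\ell_i$. By induction, its simple ideals generate simple subalgebras of $L_{\ell_i}(\mathfrak m_i)$.

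Moreover, $\mathfrak m$ is positive. If $\mathfrak m_i\subset\mathfrak k$, its shifted level is positive by hypothesis. Otherwise $\mathfrak m_i$ has a proper conformal subalgebra, so $V^{\ell_i}(\mathfrak m_i)$ is not simple. Its nonzero shifted level is then positive by (GK).

It remains to show that each $\mathfrak m_i$ generates $L_{\ell_i}(\mathfrak m_i)$ in $V$. We may therefore assume that $\mathfrak k=\mathfrak m$ is maximal.

### Maximal semisimple subalgebras

By Proposition 4, the triple is in the table of Theorem B. Maximality excludes row 8, and it excludes row 9 with $r\ge3$.

In all other rows, $V$ is known to be a finite direct sum of irreducible modules. Rows 1–6 are treated in [AP]. Row 7, due to Perše, and row 9 with $r=2$ are in [AKMPP1, §4]. The highest weight submodule $U$ is therefore irreducible.

### Maximal subalgebras with a center

By maximality, $\mathfrak k$ is the centralizer of $\mathfrak z$. It is a maximal Levi subalgebra, the degree-zero part of the grading $\mathfrak g=\bigoplus\mathfrak g_i$ defined by one simple root. If $\mathfrak g_2\ne0$, then $\bigoplus\mathfrak g_{2i}$ would be a larger proper reductive subalgebra. So $\mathfrak g=\mathfrak p_-\oplus\mathfrak k\oplus\mathfrak p_+$.

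Solving (AP) gives the following levels other than 1; compare [AKMPP1, §3].

| Embedding | $k$ |
|---|---|
| $\mathfrak s(\mathfrak{gl}_a\oplus\mathfrak{gl}_b)\subset\mathfrak{sl}_{a+b}$, $a,b\ge2$ | $-1$; also $-(a+b)/2$ if $a\neq b$ |
| $\mathfrak{gl}_a\subset\mathfrak{sl}_{a+1}$, $a\ge2$ | $-(a+1)/2$ |
| $\mathfrak{gl}_a\subset\mathfrak{sp}_{2a}$, $a\ge2$ | $-1/2$ |
| $\mathfrak{gl}_a\subset\mathfrak{so}_{2a}$, $a\ge5$ | $-2$ |
| $\mathfrak{so}_m\oplus\mathfrak{so}_2\subset\mathfrak{so}_{m+2}$, $m\ge5$ | $1-m/2$ |
| $D_5\oplus\mathbb C\subset E_6$ | $-3$ |
| $E_6\oplus\mathbb C\subset E_7$ | $-4$ |

The embedding $\mathfrak{gl}_4\subset\mathfrak{so}_8$ is the case $m=6$, by triality. In the first row, the level $-(a+b)/2$ has $\kappa_1=-\kappa_2$ and is excluded by positivity. The remaining cases fall into four groups.

**(i)** For $\mathfrak{gl}_a\subset\mathfrak{sl}_{a+1}$ with $a=2,3$, the shifted level is $1/2$ or $1$. The universal algebra $V^k(\mathfrak{sl}_a)$ is already simple by (GK).

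**(ii)** In the following cases, the nontrivial constituents $\nu$ of $\mathfrak p_+\otimes\mathfrak p_-$ all have nonintegral $h_\nu$.

| Embedding | Values of $h_\nu$ |
|---|---|
| $\mathfrak{gl}_a\subset\mathfrak{sl}_{a+1}$, $a\ge4$ | $2+\frac2{a-1}$ |
| $\mathfrak{gl}_a\subset\mathfrak{so}_{2a}$, $a\ge5$ | $1+\frac2{a-2}$, $\ 2+\frac2{a-2}$ |
| $D_5\oplus\mathbb C\subset E_6$ | $8/5$, $\ 12/5$ |
| $E_6\oplus\mathbb C\subset E_7$ | $3/2$, $\ 9/4$ |

Lemma 3 gives $A_+\cdot A_-\subset U$. By (2) and (S), $U=V^{(0)}$ is simple. This is the argument of [AKMPP1].

**(iii)** Consider the first row at $k=-1$, the third row, and the case $m=6$. Quadratic currents define a homomorphism from $V^k(\mathfrak g)$ to a $\beta\gamma$-system of rank $a+b$, $a$ and $8$, respectively. The algebra $V$ is a quotient of the image, so it suffices to prove simplicity inside that system.

In the first two cases, each simple ideal $\mathfrak{sl}_c$ acts by its standard level $-1$ currents in a subsystem of rank $c$. These generate $L_{-1}(\mathfrak{sl}_c)$, by [AP2] for $c\ge3$ and by (GK) for $c=2$. In the last case, $\mathfrak{so}_6$ acts by its standard level $-2$ currents in a subsystem of rank 6. These generate $L_{-2}(\mathfrak{so}_6)$ by [AKMPP2, §1.2].

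**(iv)** The cases $m\ge5$, $m\ne6$, are Proposition 5.

This proves that $U$ is simple.

### Complete reducibility

Let $M$ be a grading-restricted $V$-module. We now know that it is a module over each $L_{k_j}(\mathfrak k_j)$. Every vector lies in a finite-dimensional $\mathfrak k_j[t]$-submodule on which $t\mathfrak k_j[t]$ acts nilpotently. It therefore generates an $L_{k_j}(\mathfrak k_j)$-module that is grading-restricted for the Sugawara operator of $\mathfrak k_j$. By Theorem D, $M$ is completely reducible over each $\widehat{\mathfrak k}_j$.

The center $\mathfrak z$ consists of semisimple elements of $\mathfrak g$, so it acts diagonalizably on $M$. Hence $M$ is a direct sum of Fock modules for $\widehat{\mathfrak z}$. Decomposing successively under these commuting algebras writes $M$ as a direct sum of tensor products of irreducible highest weight modules. This proves Theorem A. ∎

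### End of the proof of Theorem B

Clearly (b)⇒(a). By Proposition 4, only (d)⇒(b) remains.

We cited this above for rows 1–7 and for row 9 with $r=2$. In the other cases, including $k=1$, all levels $k_j$ are admissible. By Theorem A, $V$ is completely reducible over $U=\bigotimes L_{k_j}(\mathfrak k_j)$. By [Ar], this algebra has finitely many irreducible grading-restricted modules. Each occurs finitely often in $V$, since its top lies in a fixed finite-dimensional weight space. ∎

## 7. Proof of Theorem C

Irreducible $\widehat{\mathfrak k}$-submodules of $V$ are tensor products of irreducible highest weight modules. So it suffices to prove the statement about $\widehat{\mathfrak a}$.

Since $\kappa<0$, we have $k<0$, and Lemma 2 applies. Put $s=-(\mu,\alpha)/\kappa$, a positive nonintegral rational number. Choose $n\ge2$ with $m=ns\in\mathbb Z$, and set $\nu=n\mu$ and $\lambda=(n-1)\mu$. The vectors $e$ and $v_{n-1}$ generate irreducible $\mathfrak a$-modules $E_\mu\subset V_1$ and $E_\lambda\subset V_{n-1}$, both killed by $\mathfrak a_{>0}$.

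Suppose $V$ is completely reducible over $\widehat{\mathfrak a}$. Then $v_n$ generates an irreducible module $L(\nu)$, and there is an $\widehat{\mathfrak a}$-linear projection $p:V\to L(\nu)$. Replacing $p$ by its degree-zero component, we may assume it preserves degree. Define
$$\Phi(z):E_\mu\otimes E_\lambda\to L(\nu)[[z]],\qquad \Phi(z)(u\otimes v)=p(Y(u,z)v).$$
This map is $\mathfrak a$-equivariant, and its constant term is the projection onto the Cartan component $E_\nu$. The coefficient of $z^d$ has depth $d$, meaning degree $d$ above the top. Moreover,
$$x(j)\Phi(z)(u\otimes v)=z^j\,\Phi(z)(xu\otimes v)\qquad(x\in\mathfrak a,\ j\ge1).\tag{4}$$
We show that no such map exists.

**Wakimoto modules.** We use the Feigin–Frenkel realization [F, Chapters 6–7]. Let $\mathfrak n$ be the positive nilpotent subalgebra of $\mathfrak a$, with group $N$. The module $W_\xi$ is the tensor product of the $\beta\gamma$-system on $N$, with fields $a_\beta,a_\beta^*$, and a Fock module with highest vector $|\xi\rangle$. We need three of its properties.

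1. It lies in category $\mathcal O$, and $L_0$ acts by $h_\xi$ plus the depth. Its depth-zero part is the dual Verma module of $\mathfrak a$.
2. Its $\mathfrak n[t]$-invariants have weights $\xi+\beta$, where $\beta$ is a sum of positive roots, possibly zero. To see this, filter by the number of modes of the $a_\beta$. The $\beta\gamma$-factor becomes the ring of functions on $N[[t]]\times\mathfrak n^*[[t]]$, with $N[[t]]$ acting by translations on the first factor. The invariants are polynomials in the modes of the right currents $e_\beta^R$.
3. The screening current $S(w)=e^R_\alpha(w)V_{-\alpha}(w)$ commutes with $\widehat{\mathfrak a}$ up to total derivatives. Here $V_\xi$ is the Heisenberg vertex operator, with contraction $(w-z)^{(\xi,\eta)/\kappa}$ between $V_\xi(w)$ and $V_\eta(z)$. Also $e^R_\alpha=\pm a_\alpha+\sum_{\beta>\alpha}P_\beta(a^*)a_\beta$, where $P_\beta$ has weight $\alpha-\beta$.

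By (1) and (2), a singular vector of $W_\nu$ has depth
$$h_{\nu+\beta}-h_\nu=\frac{(\beta,\beta)+2(\beta,\nu+\rho)}{2\kappa}\le0.$$
So $|\nu\rangle$ is its only singular vector, up to scalars. In particular, $|\nu\rangle$ generates a copy of $L(\nu)$, and we regard $\Phi$ as taking values in $W_\nu$.

**Uniqueness.** Restrict the free-field intertwining operator $W_\mu\times W_\lambda\to W_\nu$ to $E_\mu\otimes E_\lambda$, and divide by $z^{(\mu,\lambda)/\kappa}$. This gives a second equivariant map $\Psi(z)$ satisfying (4), with the same constant term and the same depth property as $\Phi$.

If $\Psi\ne\Phi$, then by (4) the image of the lowest nonzero coefficient of $\Psi-\Phi$ is killed by $\mathfrak a_{>0}$. That image is a finite-dimensional $\mathfrak a$-module of positive depth, so it contains a singular vector. This is impossible. Hence $\Psi=\Phi$, and $\Psi$ takes values in $L(\nu)[[z]]$.

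**The contradiction.** Since $-(\alpha,\nu)/\kappa=m$ is an integer, $R=\operatorname{Res}_wS(w)$ is a well-defined homomorphism $W_\nu\to W_{\nu-\alpha}$. The series $S(w)|\nu\rangle$ is $w^m$ times a power series. So $R$ kills $|\nu\rangle$, and hence it kills $L(\nu)$.

Since $(\mu,\alpha)\ne0$, the vector $u=a^*_{\alpha,0}|\mu\rangle$ belongs to $E_\mu$. By Wick's theorem, the coefficient of $|\nu-\alpha\rangle$ in $S(w)\Psi(z)(u\otimes|\lambda\rangle)$ is
$$\pm\frac{w^m(1-z/w)^s}{w-z},$$
expanded in $z/w$. The terms $P_\beta(a^*)a_\beta$ do not contribute, since there is no $a_\beta^*$ to contract with. The residue in $w$ is
$$\pm(-z)^m\binom{s-1}{m}.$$
This is nonzero because $s\notin\mathbb Z$, which contradicts $R\,L(\nu)=0$. ∎

**Corollary.** *In each of the following conformal embeddings, $L_k(\mathfrak g)$ is not completely reducible over $\widehat{\mathfrak k}$.*

| Embedding | $k$ | $s$ |
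|---|---|---|
| $\mathfrak s(\mathfrak{gl}_a\oplus\mathfrak{gl}_b)\subset\mathfrak{sl}_{a+b}$, $b\ge2$, $a\ge b+3$ | $-(a+b)/2$ | $2/(a-b)$ |
| $\mathfrak{so}_a\oplus\mathfrak{so}_b\subset\mathfrak{so}_{a+b}$, $b\ge3$, $a\ge b+3$ | $2-(a+b)/2$ | $2/(a-b)$ |
| $D_6\oplus A_1\subset E_7$ | $-4$ | $1/2$ |
| $E_6\oplus A_2\subset E_8$ | $-6$ | $1/3$ |
| $E_7\oplus A_1\subset E_8$ | $-6$ | $1/4$ |

*Proof.* Take $\mathfrak a$ to be a simple ideal of the second summand, and take $e$ to be a $\mathfrak k$-highest weight vector of $\mathfrak p$. In each case $e\in\mathbb O$, and $s=-(\mu,\alpha)/\kappa$ has the listed value for a suitable simple root $\alpha$. ∎
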